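\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{On the predictability of the logistic map and of piecewise linear maps with a secret control parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that the symbolic sequence of an exact orbit of the logistic map can be predicted in polynomial time when both the control parameter and the initial condition are secret. For every key formed by two $L$-bit numbers, the attack guesses all but $O(L^2+\log n)$ of the first $n$ symbols. One-parameter piecewise linear maps with full branches, which have been recommended as a replacement, are predicted with $O(L^2)$ errors in the whole infinite sequence.
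\end{abstract}

\section{Introduction}
Many digital chaotic cryptosystems take the control parameter and the initial condition of an interval map as their key, and the logistic map is a common choice \cite{baptista}. Arroyo, Alvarez and Fernandez \cite{aaf} collected several dynamical reasons against this choice and recommended piecewise linear maps instead. One of their reasons concerns the symbolic sequence, which records only the side of the critical point on which each iterate falls. This sequence can be exposed by a known-plaintext attack \cite{alvarez03}, and it yields estimates of the key \cite{wu04}. Later work extended such estimates to other unimodal maps \cite{arroyo09,arroyo10}. However, an approximate key does not allow an attacker to follow a chaotic orbit. When the map is public, Everett \cite{everett} recovers the initial condition by shrinking intervals, and he lists a secret parameter among the cases that remain to be worked out. For that case we know of no proved attack on the symbolic sequence whose cost is subexponential in the key length.

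The present work gives an attack of polynomial cost. It applies to every key, with no hypothesis of ergodicity, expansion or typicality, and it also applies to the usual piecewise linear alternatives.

Some of the ingredients are known. Prediction with a bounded number of errors is the notion of attack used for congruential generators in \cite{boyar,krawczyk}, and lattice reduction was applied to the digits of algebraic numbers in \cite{kll}. Our Lemma~\ref{lem:aux} is a form of the method of Bombieri and Pila \cite{bp}, made algorithmic in \cite{elkies,stehle,bh}. The closest of these works is that of Stehl\'e \cite{stehle}, who attacks generators formed by the digits of a smooth function. The algorithms of \cite{stehle,bh} rely on a heuristic independence of two auxiliary polynomials. We use one polynomial followed by the halving rule \cite{littlestone}, and so need no heuristic. The main new ingredient is Proposition~\ref{prop:length}. It implies that the curves which separate keys with different symbols, whose degree can be exponential, split into polynomially many pieces with rapidly convergent Taylor series.

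\section{Chaotic maps and prediction}
Let $N\le 2^L$ be a public positive integer. A \emph{key} consists of a control parameter and an initial condition, both multiples of $1/N$. It determines an orbit $x_0,x_1,\ldots$ and a symbolic sequence $s_0,s_1,\ldots$. A \emph{predictor} knows $N$ and the family of maps, but not the key. For $k=0,1,\ldots$ it announces a guess for $s_k$ and then learns $s_k$. On $n$ independent fair bits every predictor errs about $n/2$ times. A fast predictor with few errors therefore distinguishes the sequence from a random one, and also supplies almost every symbol before it is used.

The symbols are those of the exact orbit. For the logistic map, an implementation with $2n+\kappa+O(1)$ bits of precision produces the first $n$ of them whenever the iterates stay at distance $2^{-\kappa}$ or more from the critical point, because errors grow by a factor of at most $4$ per step.

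Three algorithmic results will be used. Time is measured in bit operations.
\begin{itemize}
\item[(A1)] Given a basis of a rational lattice of rank $M$, one finds in polynomial time a nonzero vector at most $2^{(M-1)/2}$ times as long as the shortest one \cite{lll}.
\item[(A2)] Given rational polynomials in one or two variables, one computes a cylindrical decomposition into cells on which their signs are constant, together with these signs, in time polynomial in their number, degrees and coefficient sizes \cite{bpr}.
\item[(A3)] If one of $S$ binary predictors makes at most $m$ errors, then their deterministic weighted majority makes at most $2.5(m+\log_2S)$ errors \cite{lw}.
\end{itemize}

\section{Quadratic dynamical systems}
This section recalls the standard facts about $Q_c(y)=y^2+c$ that are needed. The Mandelbrot set $\M$ lies in the disc $|c|\le2$ and meets the real line in $[-2,1/4]$. Its complement is mapped conformally onto the exterior of the unit disc by a function $\Phi$ with $\Phi(c)/c\to1$ at infinity \cite{dh}. We write
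\[
\Phi(c)=e^{2\pi(h+i\theta)},\qquad h>0,\quad 0\le\theta<1 .
\]
The curves of constant $\theta$ are the \emph{parameter rays}, and $h\to0$ as $c$ approaches $\M$.

Suppose that $0$ has exact period $q$ under $Q_{c_*}$.
\begin{itemize}
\item[(Q1)] If $c_*$ is real, then at $c=c_*$ the quotient $\frac{d}{dc}Q_c^q(0)\big/(Q_c^{q-1})'(c)$ is positive \cite{tsujii}.

\item[(Q2)] The point $c_*$ lies in a component $H$ of the interior of $\M$ on which the cycle remains attracting. The multiplier $\mu$ of the cycle maps $H$ conformally onto the unit disc, with $\mu(c_*)=0$, and extends to a homeomorphism of the closures \cite{dh}. The number $\arg\mu/2\pi$ is the \emph{internal angle}, and the point with $\mu=1$ is the \emph{root}. Two parameter rays, whose angles have period $q$ under doubling, land at the root and cut off a domain $W\supset H$, the \emph{wake}. For $q=1$, $W=\mathbb C\setminus[1/4,\infty)$. The cycle and $\mu$ continue holomorphically to $W$, and $|\mu|>1$ on $W\setminus\overline H$ \cite[Cor.~4.4]{schleicher}, \cite[Prop.~1]{levin}.

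\item[(Q3)] For a reduced fraction $a/b\in(0,1)$, the point of $\partial H$ with internal angle $a/b$ is the root of a component of period $qb$, with wake $W_{a/b}\subset W$. These wakes are disjoint from each other and from $\overline H$, and together with $\overline H$ they cover $\M\cap W$. For irrational $t\in(0,1)$, exactly one parameter ray, of angle $\theta(t)$, lands at the point of $\partial H$ with internal angle $t$. These rays and wakes occur in the order of their internal angles \cite{hubbard,schleicher}.

\item[(Q4)] For $c\in W_{a/b}$, exactly $b$ dynamical rays of $Q_c$ land at each point of the cycle. The $qb$ rays form one cycle, avoid $0$, and move continuously with $c$ along with their landing points. The rays at each point cut the plane into $b$ sectors, one of which contains $0$ and is called critical. The local action of $Q_c$ induces a cyclic permutation $\sigma$ of the $qb$ sectors. If $S$ is critical, then $c\in\sigma(S)$. Otherwise $Q_c(S)=\sigma(S)$ \cite[Secs.~1--3]{milnor}.

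\item[(Q5)] If $c_*$ is real, this picture is symmetric under complex conjugation. The half-line $(-\infty,c_*)$ consists of the points of $\overline H$ with internal angle $1/2$ and of $W_{1/2}\cap\mathbb R$.
\end{itemize}

A consequence of (Q4) is
\begin{equation}\label{eq:period}
Q_c^k(0)\ne0\quad\text{for } c\in W_{a/b},\ 1\le k<b .
\end{equation}
Indeed, only $q$ of the $qb$ sectors are critical, so some critical sector is followed under $\sigma$ by $b-1$ noncritical ones. These contain $Q_c(0),\ldots,Q_c^{b-1}(0)$ respectively.

\section{The logistic map}
Let $x_{k+1}=\lambda x_k(1-x_k)$ with $x_0\in[0,1]$. Put $s_k=0$ if $x_k<1/2$ and $s_k=1$ otherwise. For $0\le\lambda<2$ all the symbols after the first are zero, so we take $\lambda\in[2,4]$.

\begin{theorem}\label{thm:main}
(a) There is a deterministic predictor which, given $N$ and $n$, runs in time polynomial in $L$ and $n$ and makes $O(L^2+\log n)$ errors on $s_0,\ldots,s_{n-1}$ for every key.

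(b) Suppose that nondecreasing positive integers $\kappa_k$ with $|x_k-1/2|\ge2^{-\kappa_k}$ are known. Then a deterministic predictor makes $O(L^2)$ errors on the whole infinite sequence, and spends time polynomial in $L$, $k$ and $\kappa_k$ on $s_k$.
\end{theorem}

The constants are absolute. The change of variables
\begin{equation}\label{eq:conj}
y_k=\lambda(\tfrac12-x_k),\qquad c=\tfrac14\lambda(2-\lambda)
\end{equation}
gives $y_{k+1}=Q_c(y_k)$, with $c\in[-2,0]$ and $|y_k|\le\lambda/2\le2$. Both $c$ and $y_0$ are multiples of $1/(4N^2)$. We replace $s_k$ by $\varepsilon_k=1-2s_k$, which is the sign of $y_k$ when $y_k\ne0$.

Each symbol tells on which side of a certain curve the point $(c,y_0)$ lies. Section~\ref{sec:key} shows how to predict such comparisons for curves given by rapidly convergent series. Sections~\ref{sec:symb}--\ref{sec:comp} bring the curves of the logistic map into that form, and Section~\ref{sec:crit} completes the proof.

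\subsection{Considerations about the key space}\label{sec:key}
Let $D\le2^\ell$ be a positive integer, with $\ell\ge1$, and let $\G$ be the set of multiples of $1/D$ in $[-2,2]$. For an interval $I=[m-r,m+r]$ and a polynomial $g$ with $g(m+r\tau)=\sum_kg_k\tau^k$, put
\[
\|g\|_I=\sum_k|g_k|\,256^k .
\]
This quantity is submultiplicative and bounds $|g|$ on $I$. A \emph{chart} is a pair $(I,g)$ with rational data such that $I\subset[-2,2]$, $0\le r\le2^{-8}$ and $\|g\|_I\le8$. A \emph{curve} $g$ is a finite list of charts whose intervals cover $\G$. Its value at $X\in\G$ is given by the first chart that contains $X$. A list that covers only part of $\G$ is completed with zero polynomials.

Put $d=4\ell+14$ and $M=d^2$.

\begin{lemma}\label{lem:aux}
Given a chart $(I,g)$, one can compute in polynomial time a nonzero $P\in\mathbb Z[X,Y]$, of degree less than $d$ in each variable, which vanishes at every $(X,Y)\in\G^2$ with $X\in I$ and $|Y-g(X)|\le2^{-2M}$.
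\end{lemma}
\begin{IEEEproof}
For $u=(u_{ij})_{0\le i,j<d}\in\mathbb Z^M$ let $P_u=\sum u_{ij}X^iY^j$. Let $T(u)$ be the vector of the first $M/4$ coefficients of $P_u(X,g(X))$ as a polynomial in $\tau$. Since $\|X\|_I\le3$, we have $\|X^ig^j\|_I\le2^{5d}$.

If $0\le u_{ij}\le2^M$, each entry of $T(u)$ has modulus at most $M2^{M+5d}$, so it lies in one of $2^{3M}$ fixed intervals of length $2^{-M}$. This gives $2^{3M^2/4}$ boxes for more than $2^{M^2}$ vectors. Subtracting two vectors in the same box gives $u\ne0$ with $|u|_\infty\le2^M$ and $|T(u)|_\infty\le2^{-M}$. Hence the lattice of the vectors $(u,2^{2M}T(u))$ has a nonzero element of length at most $\sqrt{2M}\,2^M$. By (A1) we find $u\ne0$ with
\[
|u|_\infty\le d\,2^{3M/2},\qquad |T(u)|_\infty\le d\,2^{-M/2}.
\]

Let $P=P_u$. The moduli of the first $M/4$ coefficients of $P(X,g(X))$ add up to at most $d^32^{-M/2}$. Those of the others add up to at most
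\[
256^{-M/4}\,\|P(X,g(X))\|_I\le d^32^{5d-M/2}.
\]
For $|X|\le2$ and $|Y|\le8$ we have $|\partial_YP|\le d^42^{4d+3M/2}$. At a point as in the statement, therefore,
\[
|P(X,Y)|\le2d^42^{5d-M/2}\le2^{6d-d^2/2}<2^{-2\ell d},
\]
where we used $2d^4\le2^d$ for $d\ge18$. The integer $D^{2d}P(X,Y)$ has modulus less than $1$, so it is zero.
\end{IEEEproof}

Now let $(X^*,Y^*)\in\G^2$ be secret. A \emph{question} consists of a curve $g$ and asks either whether $Y^*\ge g(X^*)$ or whether $Y^*>g(X^*)$. The true answer is revealed after each guess.

\begin{proposition}\label{prop:game}
A deterministic algorithm guesses the answers to any sequence of questions with at most $B(\ell)=O(\ell^2)$ errors. Its state changes only after an error. Each guess takes time polynomial in $\ell$ and in the size of the curves received.
\end{proposition}
\begin{IEEEproof}
\emph{First stage.} The algorithm keeps bounds $g_-$ and $g_+$ with $g_-(X^*)\le Y^*\le g_+(X^*)$, initially $-2$ and $2$. Their weight is
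\[
w=\sum_{X\in\G}\max\{0,\,g_+(X)-g_-(X)\},
\]
initially at most $2^{\ell+5}$. The two answers to a question would replace $g_-$ by $\max(g_-,g)$, or $g_+$ by $\min(g_+,g)$. The two resulting weights add up to $w$. The algorithm guesses the answer with the larger weight, and after an error it makes the replacement given by the true answer. Each error at least halves $w$. The stage ends when $w\le2^{-2M}$, so it contains at most $2M+\ell+5$ errors.

To compute the weights, cut $\G$ at the endpoints of all the charts and at the real roots of the nonzero differences of their polynomials. This gives polynomially many runs of consecutive points. On each run the summand is a single polynomial, which is summed by the formulas for sums of powers.

\emph{Second stage.} Now $0\le Y^*-g_-(X^*)\le2^{-2M}$. On each run $g_-$ is given by one chart, to which Lemma~\ref{lem:aux} assigns a polynomial $P$. Call $(X,Y)\in\G\times\mathbb R$ a \emph{candidate} if $g_-(X)\le Y\le g_+(X)$ and $P(X,Y)=0$, where $P$ belongs to the run of $X$. If $P(X,\cdot)$ vanishes identically, require also $Y\in\G$. This leaves at most one $Y$, because $2^{-2M}<1/D$. The secret point is a candidate, and there are at most $d\,2^{\ell+3}$ candidates.

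The algorithm now guesses with the majority of the remaining candidates. After an error it discards those that gave the wrong answer. The secret point is never discarded, so there are at most $\ell+3+\log_2d$ further errors.

The candidates are counted without being listed. For each run, apply (A2) to $P$, to its coefficients as a polynomial in $Y$, and to the polynomials $Y-g(X)$ of the stored curves and the current one. Cut the $X$-axis also at the endpoints of their charts. Above each open interval of the decomposition, the number of roots of $P(X,\cdot)$ that satisfy the required inequalities is constant, and it is multiplied by the number of points of the run in that interval. The polynomially many points of $\G$ that are endpoints are treated one by one. They include all those where $P(X,\cdot)$ vanishes identically.
\end{IEEEproof}

\subsection{Considerations about the symbolic dynamics}\label{sec:symb}
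Fix a word $v=\varepsilon_0\ldots\varepsilon_{n-1}$ of signs, with $n\ge1$. The orbit that follows $v$ and then hits the critical point is given by
\begin{equation}\label{eq:z}
z_n(c)=0,\qquad z_j(c)=\varepsilon_j\sqrt{z_{j+1}(c)-c}\quad(j<n).
\end{equation}

\begin{lemma}\label{lem:half}
The real parameters for which all the radicands in \eqref{eq:z} are positive form a half-line $(-\infty,c_v)$, with $-2<c_v\le0$. Under $Q_{c_v}$ the point $0$ is periodic, with period $q\le n$.
\end{lemma}
\begin{IEEEproof}
Let $A_n=\mathbb R$ and $A_j=\{c\in A_{j+1}:z_{j+1}(c)>c\}$. For $c<-2$, the inequality $|z_{j+1}|<|c|$ implies $0<z_{j+1}-c<2|c|<c^2$. By downward induction every $A_j$ contains $(-\infty,-2)$.

Suppose that $A_{j+1}$ is an interval and that $z_{j+1}-c$ vanishes at one of its points. There $0$ has exact period $k=n-j$. Put $E(c,y)=Q_c^{k-1}(y)$. Differentiating $E(c,z_{j+1}(c))=0$ gives, at that point,
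\[
\frac{d}{dc}(z_{j+1}-c)=-\frac{\partial_cE+\partial_yE}{\partial_yE}<0
\]
by (Q1). Thus the radicand has at most one zero in $A_{j+1}$ and is negative after it. Since $A_{n-1}=(-\infty,0)$, it follows that $A_0=(-\infty,c_v)$ with $-2\le c_v\le0$.

The $z_j$ extend continuously to $c_v$, where some radicand vanishes. Hence $Q_{c_v}^{n-j}(0)=0$ for some $j<n$, which also excludes $c_v=-2$.
\end{IEEEproof}

We use (Q2)--(Q5) with $c_*=c_v$. Let $\omega(c)$ be the point of the continued cycle with $\omega(c_v)=0$. For real $c<c_v$ it is real, and it is nonzero because $\mu(c)\ne0$.

\begin{lemma}\label{lem:low}
For $c<c_v$ and $j<n$ we have $|z_j(c)|>|\omega(c)|$. If also $c\ge-2$, then
\begin{equation}\label{eq:low}
|\mu(c)|\ge\frac{c_v-c}{4},\qquad |z_j(c)|\ge\frac{c_v-c}{4^{n+1}} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
First let $c$ be close to $c_v$, and let $J=[-2|\omega|,2|\omega|]$. The derivative of $Q_c^q$ vanishes at $0$, so its modulus is at most $1/4$ on $J$. Hence $Q_c^q(J)$ lies within $3|\omega|/4$ of $\omega$, and so in $J\setminus\{0\}$. For $0<i<q$, the interval $Q_c^i(J)$ is close to $Q_{c_v}^i(0)\ne0$. No positive iterate can therefore send a point of $J$ to $0$, and so $z_j\notin J$.

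The equality $|z_j|=|\omega|$ is impossible for every $c<c_v$. It would put $z_{j+1}$, and hence $z_n=0$, on a cycle with nonzero multiplier. The first claim follows by continuity.

The Schwarz lemma, applied to the inverse of $\mu$, gives $|c-c_v|\le4|\mu(c)|$ in $H$. Elsewhere in $W$ we have $|\mu|\ge1$. This proves the first bound in \eqref{eq:low}. For $c\in[-2,0]$ periodic points have modulus at most $2$, so $|\mu|\le4^q|\omega|$. This proves the second.
\end{IEEEproof}

\subsection{Considerations about complex values of the control parameter}\label{sec:cx}
For irrational $t\in(0,1)$, let $\Gamma_t$ be the arc that runs from $c_v$ to $\partial H$ at internal angle $t$ and continues to infinity along the ray of angle $\theta(t)$. Choose an irrational $t_0$ with
\[
\frac1{4n}<\frac12-t_0<\frac1{2n}.
\]
The arcs $\Gamma_{t_0}$ and $\Gamma_{1-t_0}$ form a Jordan curve on the sphere. Let $\Omega$ be the side that contains $W_{1/2}$. It is a simply connected symmetric domain inside $W$, and $\Omega\cap\mathbb R=(-\infty,c_v)$. For $c\in[-2,c_v)$, let $\delta_v(c)\le2$ be the distance from $c$ to $\partial\Omega$.

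\begin{lemma}\label{lem:cont}
The functions $z_j$ continue holomorphically to $\Omega$. They satisfy $|z_j(c)|\le3$ at the points of $\Omega$ with $|c|\le4$.
\end{lemma}
\begin{IEEEproof}
Suppose that $z_n,\ldots,z_{j+1}$ have been continued. It suffices to show that $z_{j+1}-c$ has no zero in $\Omega$. At a zero, $Q_c^{n-j}(0)=0$, so $c\in\M$. The only such parameter in $\overline H$ is $c_v$, which is not in $\Omega$. By (Q3), $c$ lies in some $W_{a/b}$ with $|a/b-1/2|<1/(2n)$. If $a/b\ne1/2$, then $b>n$, contrary to \eqref{eq:period}.

It remains to exclude $c\in W_{1/2}$. For such $c$, let $R(c)$ consist of $\alpha(c)=\omega(c)^2+c$ and the two rays that land there. The union of the cycle and its $2q$ rays is mapped onto itself and avoids $0$. It cannot contain $z_{j+1}(c)$, whose orbit contains $0$. It cannot contain $c$ either, since the only preimage of $c$ is $0$. Thus neither point ever lies on $R(c)$.

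For real $c\in W_{1/2}$, conjugation exchanges the two rays, because their angles have period $2q$ and so differ from $0$ and $1/2$. Hence $R(c)$ separates $(-\infty,\alpha)$ from $(\alpha,\infty)$. Lemma~\ref{lem:low} gives $c<\alpha(c)<z_{j+1}(c)$. By continuity, $R(c)$ separates $c$ from $z_{j+1}(c)$ throughout the connected set $W_{1/2}$, so the two points are distinct.

The bound follows by induction from $|z_j|^2\le|z_{j+1}|+|c|$.
\end{IEEEproof}

The Taylor series at $c$ thus converge on a disc of radius $\delta_v(c)$. The next result limits how long the boundary of $\Omega$ can stay close to the real axis.

\begin{proposition}\label{prop:length}
There is an absolute constant $C$ such that, for every word $v$ of length $n$ and $0<\eta<\min(1,c_v+2)$,
\[
\int_{-2}^{c_v-\eta}\frac{dc}{\delta_v(c)}\le Cn^2\Big(n+\ln\frac1\eta\Big).
\]
\end{proposition}
\begin{IEEEproof}
We extend the internal angle to a function of small Dirichlet energy, and then apply the length--area method.

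\emph{Step 1: the function.} For $\theta\in\mathbb R$, let $F(\theta)$ be the Lebesgue measure of $\{t:\theta(t)\le\theta\}$. Since $\theta(t)$ is strictly increasing, $F$ is continuous and nondecreasing, and $F(\theta(t))=t$. Define $u$ on $\overline\Omega\subset\mathbb C$ as follows.
\begin{itemize}
\item At a point of $\overline H$ with internal angle $t\in[t_0,1-t_0]$, put $u=t\min(1,4|\mu|/\eta)$. Put $u(c_v)=0$.
\item On $\M\cap W_{a/b}$, put $u=a/b$.
\item Outside $\M$, put $u=h^{-1}\int_{\theta-h}^{\theta}F(\xi)\,d\xi$.
\end{itemize}
These cases are exhaustive by (Q3). On $\Gamma_{t_0}$ we have $u\le t_0$. On $[-2,c_v-\eta]$ we have $u=1/2$, by (Q5) and \eqref{eq:low}. The function is locally Lipschitz on the open set $O=(\Omega\cap H)\cup(\Omega\setminus\M)$.

Moreover, $u$ is continuous on $\overline\Omega$. Only points $c\in\M\setminus H$ need to be checked. Take irrationals $0<t<u(c)<t'<1$. Then $c$ lies in the open region between $\Gamma_t$ and $\Gamma_{t'}$. At nearby points of $\M$ we have $t\le u\le t'$. At nearby points outside $\M$ we have $F(\theta(t)-h)\le u\le t'$, and $h\to0$ on approaching $c$. Continuity follows by letting $t$ and $t'$ tend to $u(c)$.

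\emph{Step 2: its energy.} We claim that
\begin{equation}\label{eq:energy}
\mathcal E=\iint_O|\nabla u|^2\le C_1\Big(q+\ln\frac1\eta\Big)
\end{equation}
with $C_1$ absolute. The energy is conformally invariant. In the coordinate $\mu$ on $H$, the gradient is at most $2/\max(|\mu|,\eta/4)$. This part is therefore at most a constant times $1+\ln(1/\eta)$.

Outside $\M$ use the coordinate $h+i\theta$, and put $f=F(\theta)-F(\theta-h)$. Both partial derivatives of $u$ have modulus at most $f/h$. Since $f\le1$, the region $h>1$ contributes at most $2$. Write $\Delta=|\theta(t)-\theta(t')|$. By Fubini's theorem,
\[
\int_{\mathbb R}f^2\,d\theta=\int_0^1\!\!\int_0^1\max(0,h-\Delta)\,dt\,dt' .
\]
Hence the region $h\le1$ contributes at most $2\iint\ln(1/\Delta)\,dt\,dt'$.

Let $b=b(t,t')$ be the least denominator of a fraction $a/b$ between $t$ and $t'$. The angles that bound $W_{a/b}$ are distinct multiples of $1/(2^{qb}-1)$, and they lie between $\theta(t)$ and $\theta(t')$. Thus $\ln(1/\Delta)\le qb\ln2$, and it remains to show that $b(t,t')$ is integrable.

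We have $b(t,t')>k$ exactly when $t$ and $t'$ lie in the same gap of the Farey sequence of order $k$. If the ends of a gap have denominators $b_1\le b_2$, then $b_1+b_2>k$, and its length is $1/(b_1b_2)\le2/(kb_1)$. There are at most $2b_1$ gaps with a given $b_1$. The set where $b(t,t')>k$ therefore has area at most
\[
\sum_{b_1\le k}2b_1\,\frac{4}{k^2b_1^2}\le\frac{8(1+\ln k)}{k^2}.
\]
This is summable in $k$, which proves \eqref{eq:energy}.

\emph{Step 3: length and area.} Let $\psi$ be a conformal map of the strip $|\mathrm{Im}\,\zeta|<\pi/2$ onto $\Omega$ that sends $\mathbb R$ onto $(-\infty,c_v)$. By Carath\'eodory's theorem it extends continuously to the edges, and we may assume that the upper edge goes into $\Gamma_{t_0}$. Let $\Lambda$ be the length of the interval $S=\psi^{-1}([-2,c_v-\eta])$.

For $s\in S$, the continuous function $\phi(\xi)=u(\psi(s+i\xi))$, $0\le\xi\le\pi/2$, starts at $1/2$ and ends at a value at most $t_0$. The real-analytic function $|\mu(\psi(s+i\xi))|^2-1$ is nonzero at $\xi=0$ for all $s$ except at most one. For these $s$ the path meets $\partial H$ in a countable set. On the sets $\M\cap W_{a/b}$ the values of $u$ are rational. Hence $\phi$ takes only countably many values while the path is outside $O$. The values that it takes in $O$ then have measure at least $1/(4n)$, so
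\[
\int_{\{\xi:\,\psi(s+i\xi)\in O\}}|\phi'(\xi)|\,d\xi\ge\frac1{4n}.
\]
The Cauchy--Schwarz inequality and integration over $S$ give $\Lambda\le8\pi n^2\mathcal E$.

Finally, Koebe's one-quarter theorem gives $\delta_v(\psi(s))\ge\pi|\psi'(s)|/8$. The integral in the statement is therefore at most $8\Lambda/\pi\le64n^2\mathcal E$, and $q\le n$.
\end{IEEEproof}

\subsection{Considerations about the computation of the thresholds}\label{sec:comp}
An attacker knows neither $\Omega$ nor the side of $c_v$ on which the secret parameter lies. We therefore use a local condition that he can verify. Write $\xi_+=\max(\xi,0)$. Fix a word $\varepsilon_0\ldots\varepsilon_{n-1}$ and an integer $\kappa\ge1$, and put $\gamma=2^{-\kappa}10^{-n}$. A number $p_0$ is a \emph{threshold} at $c\in[-2,0]$ if there are $p_1,\ldots,p_n$ with $p_n=0$ and
\begin{equation}\label{eq:thr}
\Big|p_j-\varepsilon_j\sqrt{(p_{j+1}-c)_+}\Big|\le\gamma\qquad(j<n).
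\end{equation}
For the empty word the threshold is $0$.

\begin{lemma}\label{lem:thr}
Let $y_0,\ldots,y_n$ be an orbit of $Q_c$ with signs $\varepsilon_0,\ldots,\varepsilon_n$ and $2^{-\kappa}\le|y_j|\le2$. If $p_0$ is a threshold at $c$, then $\varepsilon_0\cdots\varepsilon_n(y_0-p_0)>0$.
\end{lemma}
\begin{IEEEproof}
We prove by downward induction that
\[
\varepsilon_j\cdots\varepsilon_n(y_j-p_j)\ge10^j\gamma .
\]
This holds for $j=n$. For $j<n$, let $p=\varepsilon_j\sqrt{(p_{j+1}-c)_+}$. By \eqref{eq:thr}, $p$ and all the $p_i$ have modulus at most $3$.

If $p_{j+1}>c$, then $(y_j-p)(y_j+p)=y_{j+1}-p_{j+1}$ and $0<\varepsilon_j(y_j+p)\le5$. If $p_{j+1}\le c$, then $p=0$ and $y_{j+1}-p_{j+1}\ge y_j^2>0$, so $\varepsilon_{j+1}\cdots\varepsilon_n=1$. In both cases $\varepsilon_j\cdots\varepsilon_n(y_j-p)\ge2\cdot10^j\gamma$. Replacing $p$ by $p_j$ loses at most $\gamma$.
\end{IEEEproof}

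\begin{proposition}\label{prop:curve}
For every word of length $n$, one can compute in time polynomial in $n$, $\kappa$ and $\ell$ a curve whose value at each $c\in\G\cap[-2,0]$ is a threshold at $c$.
\end{proposition}
\begin{IEEEproof}
Put $\eta=2^{-\ell-1}$. Call an interval $I=[m-r,m+r]\subset[-2,0]$ \emph{good} if two conditions hold for every nonempty block $v$ of consecutive letters of the word. First, $I$ is at distance at least $\eta$ from $c_v$. Second, if $I$ lies to the left of $c_v$, then $\delta_v(m)>1024r$.

\emph{Good intervals.} Let $\zeta_n=0$ and $\zeta_j=\varepsilon_j\sqrt{(\zeta_{j+1}-c)_+}$. We claim that on a good interval each $\zeta_j$ either vanishes identically or equals the function $z_0$ of a block $v$ with $I\subset[-2,c_v-\eta]$. This follows by downward induction: take the least $k>j$ with $\zeta_k\equiv0$ and apply Lemma~\ref{lem:half} to $v=\varepsilon_j\ldots\varepsilon_{k-1}$.

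Write $\zeta_j(m+r\tau)=\sum a_k\tau^k$, and let $\sum b_k\tau^k$ be the series of $\zeta_{j+1}-c$. Lemma~\ref{lem:cont} and Cauchy's inequalities give $|a_k|\le3\cdot1024^{-k}$. By \eqref{eq:low}, either $b_0\le0$ and $\zeta_j\equiv0$, or $b_0\ge\beta:=(4^{-n-1}\eta)^2$ and
\[
a_0=\varepsilon_j\sqrt{b_0},\qquad
a_k=\frac{1}{2a_0}\Big(b_k-\sum_{0<i<k}a_ia_{k-i}\Big).
\]
The two cases are distinguished by comparing an approximation of $b_0$ with $\beta/2$.

Let $K=\kappa+4n+1$. Computing the first $K$ coefficients of all the $\zeta_j$ takes $O(nK^2)$ operations. The exact intermediate values are $O(K)$, and all divisors and arguments of square roots have modulus at least $\beta$. Each operation thus amplifies a small error by a factor $O(K/\beta^2)$. Fixed-point arithmetic with polynomially many bits therefore gives every coefficient to within $2^{-10K}$. The resulting polynomials $p_j$ satisfy $\|p_j\|_I\le8$ and $|p_j-\zeta_j|\le2^{-2K}$ on $I$. Since $|\sqrt{\xi_+}-\sqrt{\xi'_+}|\le|\xi-\xi'|^{1/2}$, the left side of \eqref{eq:thr} is at most $2^{-2K}+2^{-K}\le\gamma$ on $I$.

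\emph{The algorithm.} Divide $[-2,0]$ into $256$ equal intervals and treat each recursively. An interval of length at most $\eta$ contains at most one point of $\G$. For that point, compute a threshold from \eqref{eq:thr} by rounding $n$ square roots, and output it as a chart with $r=0$.

On a longer interval, run the fixed-point computation above, whether or not the interval is good. Then test whether $\|p_0\|_I\le8$ and whether \eqref{eq:thr} holds on all of $I$. With $e=\varepsilon_jp_j$ and $e'=p_{j+1}-c$, condition \eqref{eq:thr} says that $e+\gamma\ge0$, that $e'\le(e+\gamma)^2$, and that either $e\le\gamma$ or $(e-\gamma)^2\le e'$. It is therefore decided exactly by (A2). If the test succeeds, output $(I,p_0)$. If it fails, or if the computation overflows, bisect $I$. The output is correct by construction.

\emph{Its cost.} Good intervals are never bisected. Fix a block $v$ and one of the $O(\ell)$ possible lengths $2r>\eta$. At most four of the intervals of this length are at distance less than $\eta$ from $c_v$. Any other one that violates the conditions for $v$ lies in $[-2,c_v-\eta]$ and has $\delta_v\le1025r$ throughout. It contributes at least $2/1025$ to the integral of Proposition~\ref{prop:length}, so there are $O(n^2(n+\ell))$ of them. There are at most $n^2$ blocks. Hence the algorithm examines $O(\ell n^4(n+\ell))$ intervals.
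\end{IEEEproof}

\subsection{Considerations about the critical point}\label{sec:crit}
We now prove Theorem~\ref{thm:main}. Take $D=4N^2$ and $\ell=2L+2$, so that $(c,y_0)\in\G^2$, and write $B=B(\ell)=O(L^2)$.

\begin{IEEEproof}[Proof of part (b)]
After seeing $\varepsilon_0,\ldots,\varepsilon_{k-1}$, compute the curve $g$ of Proposition~\ref{prop:curve} for this word, with $\kappa=\kappa_k$. By \eqref{eq:conj}, $|y_j|\ge2^{-\kappa_k}$ for all $j\le k$. By Lemma~\ref{lem:thr}, $y_0\ge g(c)$ holds exactly when $\varepsilon_k=\varepsilon_0\cdots\varepsilon_{k-1}$. Guessing $\varepsilon_k$ is therefore the same as guessing the answer to this question, and the true symbol reveals the true answer. Proposition~\ref{prop:game} gives at most $B$ errors.
\end{IEEEproof}

For part (a) the orbit may come arbitrarily close to the critical point. After one very close visit it follows the orbit of another point of the grid, and after two its symbols are almost periodic.

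\begin{IEEEproof}[Proof of part (a)]
Put $\kappa=2n+4$, $\rho=2^{2-\kappa}$ and $V=[-\rho,\rho]$. Let $\mathcal A$ be the predictor just described, with every $\kappa_k$ equal to $\kappa+1$. It makes at most $B$ errors on any orbit of $Q_c$ in $[-2,2]$ that starts in $\G$, for as long as the iterates have modulus at least $2^{-\kappa-1}$.

Orbits that start in $V$ stay in $[-\lambda/2,\lambda/2]$. Hence, for $y\in V$ and $1\le i\le n$,
\begin{equation}\label{eq:near}
|Q_c^i(y)-Q_c^i(0)|\le4^{i-1}\rho^2\le2^{-\kappa-2}.
\end{equation}
Let $j$ and $k$ be the first and second indices below $n$ at which the orbit has modulus less than $2^{-\kappa}$. A missing index is taken to be $n$.

Before time $j$, the predictor $\mathcal A$ makes at most $B$ errors. For $0<i<k-j$, \eqref{eq:near} shows that $Q_c^i(0)$ has the sign of $y_{j+i}$ and modulus at least $\frac34\,2^{-\kappa}$. The symbols strictly between $j$ and $k$ are therefore those of the orbit that starts at $Q_c(0)=c\in\G$. A new copy of $\mathcal A$, started at time $j+1$, makes at most $B$ errors on them.

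Suppose that $k<n$, and put $m=k-j$ and $G=Q_c^m$. By \eqref{eq:near}, $|G(0)|\le\rho/2$. On $V$ we have $|G'|\le2\rho\,4^{m-1}\le1/2$, so $G(V)\subset V$. For $y\in V$ and $0<i<m$, the point $Q_c^i(y)$ is nonzero and has the sign of $Q_c^i(0)$. From time $j$ on, the symbols thus have period $m$, except possibly those of the points $w_i=G^i(y_j)$.

The map $G$ is even and strictly monotone on $[0,\rho]$. Conjugating it by $y\mapsto-y$ if necessary, assume that it increases there. Then
\[
G(0)<G(y)\le G(0)+|y|/2\qquad(y\in V,\ y\ne0).
\]
If $G(0)\ge0$, the points $w_1,w_2,\ldots$ are all positive or all zero. If $G(0)<0$, then $i\ge1$ and $w_i\le0$ imply $|w_i|\le|G(0)|$, and so $w_{i+1}<0$. In either case the symbol of $w_i$ changes at most once for $i\ge1$, whichever symbol is given to $0$. It may also change between $w_0$ and $w_1$. Repeating the symbol seen $m$ steps earlier therefore fails at most twice from time $k$ on.

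Allowing one error at time $j$, a predictor that is given $j$ and $k$ makes at most $2B+3$ errors. Run one such predictor for each of the $O(n^2)$ possible pairs. A copy of $\mathcal A$ that exceeds $B$ errors or runs out of candidates guesses $+1$ from then on. All these predictors run in polynomial time, because Proposition~\ref{prop:curve} holds for every word. By (A3), their weighted majority makes $O(B+\log n)$ errors.
\end{IEEEproof}

The number of errors cannot be made sublinear in $L$. For $\lambda=4$, the substitution $x=\sin^2(\pi\xi/2)$ shows that each binary word of length $k$ is produced by an interval of initial conditions of length at least $4^{-k}$. If $N=2^L$ and $k<L/2$, every such word comes from a key. Every deterministic predictor then errs $k$ times on some key.

\subsection{Considerations about piecewise linear maps}
Fix rational polynomials $e_0=0,e_1,\ldots,e_R=1$ in a parameter $\nu$, with $e_0(\nu)<\cdots<e_R(\nu)$ for $0<\nu<1$. The symbol of $x\in[0,1]$ is the index $i$ with $e_{i-1}(\nu)\le x<e_i(\nu)$, and it is $R$ for $x=1$. On the points with symbol $i$, the map is the affine bijection of $[e_{i-1}(\nu),e_i(\nu)]$ onto $[0,1]$, with an orientation fixed for each $i$.

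The break points $0,\nu,1$ give the skew tent map. The break points $0,\nu/2,1/2,1-\nu/2,1$ give the usual map with four branches \cite{li05}. These maps have a uniform invariant density and no periodic windows. Their symbols are even independent when $x_0$ is a uniformly distributed real number.

\begin{theorem}\label{thm:pl}
For each such family there is a deterministic predictor that makes at most $B(L)=O(L^2)$ errors on the infinite symbolic sequence of every key $(\nu,x_0)$. It spends time polynomial in $L$ and $k$ on the $k$-th symbol.
\end{theorem}
\begin{IEEEproof}
Take $D=N$ and $\ell=L$. The first $k$ symbols determine a composition $\Psi_\nu$ of inverse branches with $x_0=\Psi_\nu(x_k)$. It is affine, with a known orientation. For $0<i<R$, put $g_i(\nu)=\Psi_\nu(e_i(\nu))$. This is a polynomial of degree at most $s=O(k+1)$, computable in polynomial time, and it maps $[0,1]$ into $[0,1]$. Markov's inequality gives $|g_i^{(j)}|\le(2s^2)^j$ on $[0,1]$. On an interval of half-length $1/(1024s^2)$, the $j$-th coefficient in $\tau$ therefore has modulus at most $512^{-j}$. Thus $g_i$ is described on $[0,1]$ by $512s^2$ charts.

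If $\Psi_\nu$ increases, the condition $x_k\ge e_i(\nu)$ means $x_0\ge g_i(\nu)$. Otherwise it is the negation of $x_0>g_i(\nu)$. Obtain guesses for these $R-1$ conditions from Proposition~\ref{prop:game}, and predict one plus the number of conditions guessed to hold. If the prediction is wrong, the true symbol identifies a wrong guess. Report only that question and its answer to the algorithm. Its state is unaffected by the other questions, so this happens at most $B(L)$ times.
\end{IEEEproof}

\section{Conclusions}
Keeping the control parameter secret does not protect the symbolic sequence of the logistic map. For every key, an attacker working in polynomial time predicts all but $O(L^2+\log n)$ of the first $n$ symbols. This strengthens the objection raised in \cite{aaf} from an estimate of the key to a proved attack. The same attack reaches the piecewise linear maps of Theorem~\ref{thm:pl}, so a uniform density and the absence of periodic windows do not remove the weakness.

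The results have definite limits. They concern the exact orbit, observed from its first symbol. They do not cover the output of a low-precision implementation once rounding has changed the symbols. The attack predicts the sequence but need not identify the key, which the symbols do not always determine. The running times are polynomials of high degree, and no practical efficiency is claimed. It remains open whether $O(L)$ errors can be achieved in polynomial time.

\begin{thebibliography}{99}
\bibitem{baptista} M.~S. Baptista, ``Cryptography with chaos,'' \emph{Phys. Lett. A}, vol.~240, pp.~50--54, 1998.
\bibitem{aaf} D.~Arroyo, G.~Alvarez, and V.~Fernandez, ``On the inadequacy of the logistic map for cryptographic applications,'' arXiv:0805.4355, 2008.
\bibitem{alvarez03} G.~Alvarez, F.~Montoya, M.~Romera, and G.~Pastor, ``Cryptanalysis of an ergodic chaotic cipher,'' \emph{Phys. Lett. A}, vol.~311, pp.~172--179, 2003.
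\bibitem{wu04} X.~Wu, H.~Hu, and B.~Zhang, ``Parameter estimation only from the symbolic sequences generated by chaos system,'' \emph{Chaos Solitons Fractals}, vol.~22, pp.~359--366, 2004.
\bibitem{arroyo09} D.~Arroyo, G.~Alvarez, and J.~M. Amig\'o, ``Estimation of the control parameter from symbolic sequences: Unimodal maps with variable critical point,'' \emph{Chaos}, vol.~19, 023125, 2009.
\bibitem{arroyo10} D.~Arroyo, J.~M. Amig\'o, S.~Li, and G.~Alvarez, ``On the inadequacy of unimodal maps for cryptographic applications,'' in \emph{XI RECSI}, 2010, pp.~37--42.
\bibitem{everett} S.~Everett, ``On the use of dynamical systems in cryptography,'' arXiv:2405.03038, 2024.
\bibitem{boyar} J.~Boyar, ``Inferring sequences produced by pseudo-random number generators,'' \emph{J. ACM}, vol.~36, pp.~129--141, 1989.
\bibitem{krawczyk} H.~Krawczyk, ``How to predict congruential generators,'' \emph{J. Algorithms}, vol.~13, pp.~527--545, 1992.
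\bibitem{kll} R.~Kannan, A.~K. Lenstra, and L.~Lov\'asz, ``Polynomial factorization and nonrandomness of bits of algebraic and some transcendental numbers,'' \emph{Math. Comp.}, vol.~50, pp.~235--250, 1988.
\bibitem{bp} E.~Bombieri and J.~Pila, ``The number of integral points on arcs and ovals,'' \emph{Duke Math. J.}, vol.~59, pp.~337--357, 1989.
\bibitem{elkies} N.~D. Elkies, ``Rational points near curves and small nonzero $|x^3-y^2|$ via lattice reduction,'' in \emph{ANTS IV}, 2000, arXiv:math/0005139.
\bibitem{stehle} D.~Stehl\'e, ``On the randomness of bits generated by sufficiently smooth functions,'' in \emph{ANTS VII}, 2006.
\bibitem{bh} N.~Brisebarre and G.~Hanrot, ``Integer points close to a transcendental curve: an algorithmic approach,'' arXiv:2606.04858, 2026.
\bibitem{littlestone} N.~Littlestone, ``Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm,'' \emph{Mach. Learn.}, vol.~2, pp.~285--318, 1988.
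\bibitem{lll} A.~K. Lenstra, H.~W. Lenstra, and L.~Lov\'asz, ``Factoring polynomials with rational coefficients,'' \emph{Math. Ann.}, vol.~261, pp.~515--534, 1982.
\bibitem{bpr} S.~Basu, R.~Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd~ed. Springer, 2006.
\bibitem{lw} N.~Littlestone and M.~K. Warmuth, ``The weighted majority algorithm,'' \emph{Inform. Comput.}, vol.~108, pp.~212--261, 1994.
\bibitem{dh} A.~Douady and J.~H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}. Publ. Math. d'Orsay, 1984--1985.
\bibitem{tsujii} M.~Tsujii, ``A simple proof for monotonicity of entropy in the quadratic family,'' \emph{Ergodic Theory Dynam. Systems}, vol.~20, pp.~925--933, 2000.
\bibitem{schleicher} D.~Schleicher, ``On fibers and local connectivity of Mandelbrot and Multibrot sets,'' arXiv:math/9902155.
\bibitem{levin} G.~Levin, ``Multipliers of periodic orbits of quadratic polynomials and the parameter plane,'' arXiv:math/0702011.
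\bibitem{hubbard} J.~H. Hubbard, ``Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz,'' in \emph{Topological Methods in Modern Mathematics}. Publish or Perish, 1993, pp.~467--511.
\bibitem{milnor} J.~Milnor, ``Periodic orbits, external rays and the Mandelbrot set: an expository account,'' \emph{Ast\'erisque}, vol.~261, pp.~277--333, 2000.
\bibitem{li05} S.~Li, G.~Chen, and X.~Mou, ``On the dynamical degradation of digital piecewise linear chaotic maps,'' \emph{Int. J. Bifurcation Chaos}, vol.~15, pp.~3119--3151, 2005.
\end{thebibliography}

\end{document}
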